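# Where Hibi's Conjecture survives

Claude

*Autonomous unpublished manuscript*

or

# Good Singularities and good Hilbert Functions

## Introduction.

The purpose of this paper is to show how the singularities of a projective variety restrict its Hilbert function. We find linear inequalities for the $h$-vector of a Cohen-Macaulay domain which become stronger as the singular locus becomes smaller. We also prove that, in the range of degrees considered, our list is complete.

Let us fix the language. Throughout, $K$ is an algebraically closed field of characteristic zero. A *standard algebra* is a quotient $A=P/I$ of a polynomial ring over $K$ by a homogeneous ideal containing no linear forms. Its Hilbert function is $H_A(j):=\dim_KA_j$, and its Poincaré series has the form
$$\mathcal P_A(t)=\sum_jH_A(j)t^j=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^{\dim A}},\qquad h_s\ne0 .$$
The sequence $(h_0,\dots,h_s)$ is the *$h$-vector*, and $c:=h_1$ is the codimension. We put $h_i:=0$ for $i<0$ and $i>s$, and $g_i:=h_i-h_{i-1}$.

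Hibi [Hi] conjectured that the $h$-vector of a standard Cohen-Macaulay domain is *flawless*, meaning that it is non-decreasing up to the middle and that $h_i\le h_{s-i}$ for $i\le s/2$. Niesi and Robbiano [N-R] refuted this by curves in $\mathbb P^4$ with $h$-vectors $(1,3,5,4,\dots,4,1)$. Unimodality fails too, for smooth toric varieties (Ferroni [F]) and for normal Gorenstein domains (Hibi and Miyashita [H-M]). The latter disproves a conjecture of Hibi and Stanley (see [S₁]).

On the positive side, characteristic $2$ methods give unimodality for special Gorenstein rings, among them the standard normal toric ones ([A-P-P], [A-K-O-P-P]). For arbitrary Cohen-Macaulay domains one has Stanley's inequalities [S₂], such as $h_1\le h_i$ for $0<i<s$. These take no account of the singularities.

Let $n\ge1$. We say that a standard Cohen-Macaulay domain $A$ satisfies $(\mathrm{Rat}_n)$ if $X:=\operatorname{Proj}A$ has dimension at least $n$ and has rational singularities outside a closed subset, possibly empty, of codimension greater than $n$. This holds if $X$ is smooth of dimension at least $n$, and $(\mathrm{Rat}_1)$ is normality. Our main result is the following.

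**THEOREM.** *Let $A$ satisfy $(\mathrm{Rat}_n)$, and let $k\ge1$ be such that $s>c(k-1)$. Then*

i) $h_0\le h_1\le\cdots\le h_{\min(k,\,n+1)}$;

ii) $\displaystyle\sum_{i<l}\binom in\,(h_l-h_i)\ge0$ *for every* $l\le k$.

*Conversely, every linear inequality in $h_1,\dots,h_k$ which holds for all such $A$, or just for those with $X$ smooth of dimension $n$, is a consequence of* i) *and* ii).

Thus the $h$-vector cannot drop before degree $n+2$. After that, each entry up to $h_k$ is at least the mean of the preceding ones with weights $\binom in$. For given $c$ and $k$, the hypothesis excludes only finitely many $h$-vectors. What the proof really uses is that $X$ is not a component of the zero set of its equations of degree at most $k$.

We obtain three further results.

- A Gorenstein ring with rational singularities has a unimodal $h$-vector, unless $X$ is a component of the zero set of its equations of degree at most $s/2$ (Corollary 2.4).
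- The $h$-vectors of [N-R] belong to no normal Cohen-Macaulay domain (Corollary 2.5). Moreover, the set of $h$-vectors allowed by $(\mathrm{Rat}_n)$ shrinks strictly each time $n$ increases (Corollary 3.5).
- We determine all linear inequalities for the Hilbert functions of normal standard domains of a given dimension, with no Cohen-Macaulay hypothesis and no restriction on the degrees (Theorems 2.6 and 3.6).

We do not know whether the hypothesis $s>c(k-1)$ can be replaced by $s\ge2k$. In particular we do not settle unimodality for all Gorenstein rings with rational singularities.

The method is to view the low degree part of $A$ as part of the coordinate ring of a larger variety $Y$. We have no control over the singularities or the depth of $Y$. Nevertheless, Kodaira vanishing on a resolution of $Y$ can be carried back to $X$, where it kills certain Tor groups.

This argument is a graded variant of the vanishing theorem for maps of Tor of Hochster and Huneke [H-H], which Ma [M] extended to rational singularities. When $\operatorname{Spec}A$ itself has rational singularities, Proposition 2.1 below follows from Ma's theorem. The link between Kodaira vanishing and relations on parameters comes from [H-S], and singularities were used to prove non-negativity of $h$-vectors in [D-M-V]. The use of pure resolutions and convex hulls is borrowed from Boij-Söderberg theory ([E-S], [B-S]).

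## §1. Preliminaries.

This section collects known facts in the form we need. Varieties are reduced and irreducible. If $A$ is a standard domain with $X$ of dimension $n\ge1$, then $A$ is Cohen-Macaulay exactly when
$$A_j=H^0(X,\mathcal O(j))\quad\text{and}\quad H^q(X,\mathcal O(j))=0\qquad(j\in\mathbb Z,\ 0<q<n).\tag{1}$$

**Definition.** Let $A=P/I$ be a standard domain and $k\ge1$. The *excess* $e_k(A)$ is the largest value of $\dim Y-\dim X$, where $Y$ is a variety with $X\subseteq Y\subseteq V(I_k)$.

Every form of degree at most $k$ in $I$ vanishes on such a $Y$. Hence the coordinate ring of $Y$ agrees with $A$ in degrees at most $k$, and $e_l(A)\ge e_k(A)$ for $l\le k$.

**Lemma 1.1.** *Let $A$ satisfy $(\mathrm{Rat}_n)$, with $\dim X>n$, and let $L$ be a general linear form. Then $A/LA$ satisfies $(\mathrm{Rat}_n)$, has the same $h$-vector as $A$, and $e_k(A/LA)\ge e_k(A)$.*

*Proof.* Let $H$ be the hyperplane $L=0$. The ring $A/LA$ is Cohen-Macaulay with the same $h$-vector. It is the coordinate ring of $X\cap H$, which is a variety by Bertini's theorem.

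If $\pi:X'\to X$ is a resolution, then $H':=\pi^{-1}(H)$ is a resolution of $X\cap H$. Apply $R\pi_*$ to $0\to\mathcal O_{X'}(-1)\to\mathcal O_{X'}\to\mathcal O_{H'}\to0$. This shows that $X\cap H$ has rational singularities wherever $X$ does, and $(\mathrm{Rat}_n)$ follows.

Finally, if $X\subseteq Y\subseteq V(I_k)$, then $X\cap H$ lies in a component of $Y\cap H$, and this component has dimension $\dim Y-1$. •

The next lemma is a case of the interpolation bounds of [C-P]. We include the classical argument with the Bezoutian.

**Lemma 1.2.** *Let $A$ be a standard Cohen-Macaulay domain. If $s>c(k-1)$, then $e_k(A)\ge1$.*

*Proof.* Suppose $e_k(A)=0$. Then $c$ general elements $f_1,\dots,f_c$ of $I_k$ form a system of parameters of $P_I$, so $X$ is a component of $V(f_1,\dots,f_c)$. A general $\mathbb P^c$ meets $X$ in a reduced finite set $\Gamma$, whose points are isolated zeros of the $f_i$ on $\mathbb P^c$. The Hilbert function of $\Gamma$ in degree $j$ is $h_0+\cdots+h_j$. To get $s\le c(k-1)$, it is therefore enough to separate the points of $\Gamma$ by forms of degree $c(k-1)$.

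In an affine chart containing $\Gamma$, write
$$f_i(x)-f_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j),\qquad \Delta:=\det(b_{ij}),$$
with $\deg b_{ij}\le k-1$. For $p\in\Gamma$ let $O_p$ be the local ring of the scheme $V(f_1,\dots,f_c)$ at $p$. By Cramer's rule, every $x_j-y_j$ annihilates $\Delta$ in $O_q\otimes_KO_p$.

If $q\ne p$, one of the $x_j-y_j$ is a unit there, so $\Delta=0$ in $O_q\otimes_KO_p$. If $q=p$, we get an $O_p$-linear map
$$\operatorname{Hom}_K(O_p,K)\to O_p,\qquad\varphi\mapsto(\mathrm{id}\otimes\varphi)\Delta .$$
The socle of the source is spanned by evaluation at $p$. Its image $\Delta(x,p)$ generates the socle of the complete intersection $O_p$ (see [B-H], §2.3). So the map is injective, hence bijective.

Choose $\varphi$ with image $1$. Then $(\mathrm{id}\otimes\varphi)\Delta$ is a polynomial in $x$ of degree at most $c(k-1)$, equal to $1$ at $p$ and to $0$ on the rest of $\Gamma$. •

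**Theorem 1.3.** *Let $T$ be a smooth projective variety, mapping generically finitely onto its image in a projective space. Then $H^q(T,\mathcal O(-j))=0$ for $q<\dim T$ and $j>0$.*

*Proof.* This is Kodaira vanishing for nef and big line bundles; see [L], Theorem 4.3.1. •

The following is a simple case of the splitting property of rational singularities (compare [Ko]).

**Lemma 1.4.** *Let $f:Z\to X$ be a surjective morphism of projective varieties of dimension $n$, where $Z$ is smooth and $X$ has rational singularities. For every vector bundle $\mathcal G$ on $X$, the map $H^n(X,\mathcal G)\to H^n(Z,f^*\mathcal G)$ is injective.*

*Proof.* Replacing $Z$ by a smooth birational model, we may assume that $f$ factors through a resolution of $X$. Pulling back to this resolution does not change the cohomology of $\mathcal G$, so we may assume that $X$ is smooth.

Given $0\ne\alpha\in H^n(X,\mathcal G)$, Serre duality yields $\beta\in H^0(X,\mathcal G^*\otimes\omega_X)$ with $\alpha\beta\ne0$. The pull-back $H^n(X,\omega_X)\to H^n(Z,\omega_Z)$ is multiplication by $\deg f\neq 0$. Hence $f^*\alpha\ne0$. •

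**Theorem 1.5.** *Let $S$ be a polynomial ring in $m$ variables, and let $a_0>a_1>\cdots>a_m$ be integers. There is a nonzero graded $S$-module of finite length whose minimal free resolution has terms $F_i=S(a_i)^{b_i}$. Moreover $b_i=\lambda/\prod_{j\ne i}|a_i-a_j|$ for some $\lambda>0$.*

*Proof.* See [E-F-W] and [E-S]. The formula for the $b_i$ is due to Herzog and Kühl. •

Such a resolution gives an exact complex of vector bundles $\mathcal F_i=\mathcal O(a_i)^{b_i}$ on $\mathbb P^{m-1}$. Put $\mathcal F_i:=0$ for $i>m$, and $\mathcal Z_i:=\ker(\mathcal F_i\to\mathcal F_{i-1})$. Then $\mathcal Z_i=0$ for $i\ge m$, and we have exact sequences of vector bundles
$$0\to\mathcal Z_{i+1}\to\mathcal F_{i+1}\to\mathcal Z_i\to0 .\tag{2}$$
They remain exact on every variety mapping to $\mathbb P^{m-1}$. We omit the pull-backs from the notation.

## §2. The proof of the inequalities.

We begin with the vanishing statement behind both i) and ii).

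**Proposition 2.1.** *Let $A$ be a standard Cohen-Macaulay domain such that $X$ has dimension $n\ge1$ and rational singularities. Let $Y$ be a variety of dimension $m-1>n$ with $X\subset Y\subseteq V(I_k)$. Let $B$ be its coordinate ring, and $S\subseteq B$ a Noether normalization generated by $m$ linear forms.*

*Let $E$ be a graded $S$-module of finite length with a resolution $F_i=S(a_i)^{b_i}$, where*
$$k\ge a_0>\cdots>a_m\qquad\text{and}\qquad a_{n+2}<0 .$$
*Then $\operatorname{Tor}_i^S(E,A)_0=0$ for every $i\ge1$.*

*Proof.* Fix $i\ge1$ and a cycle $z\in(F_i\otimes_SA)_0$. The map $B\to A$ is bijective in degrees at most $k$, so the complexes $(F_\bullet\otimes B)_0$ and $(F_\bullet\otimes A)_0$ coincide. Thus $z$ defines a section of $\mathcal Z_i$ on $Y$, whose restriction to $X$ we call $z_X$.

For every variety $T$ mapping to $Y$, the connecting maps of (2) compose to a map, functorial in $T$,
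$$\partial_T:H^0(T,\mathcal Z_i)\to H^1(T,\mathcal Z_{i+1})\to\cdots\to H^n(T,\mathcal Z_{i+n}).$$

First, let $Y'\to Y$ be a resolution. For $n\le q<m-1$ we have $i+q+1\ge n+2$, so $\mathcal F_{i+q+1}$ is zero or a sum of negative line bundles. Theorem 1.3 gives $H^q(Y',\mathcal F_{i+q+1})=0$. We obtain injections
$$H^n(Y',\mathcal Z_{i+n})\hookrightarrow\cdots\hookrightarrow H^{m-1}(Y',\mathcal Z_{i+m-1})=0 .$$
Therefore $\partial_{Y'}=0$.

Next, choose a closed point in the fibre of $Y'\to Y$ over the generic point of $X$, and let $Z$ be a resolution of its closure in $Y'$. Then $Z$ is smooth of dimension $n$, and the map $Z\to Y$ factors both through $Y'$ and through a surjection onto $X$. By functoriality, $\partial_X(z_X)$ pulls back to zero on $Z$. By Lemma 1.4, $\partial_X(z_X)=0$.

Finally, by (1), the maps $H^q(X,\mathcal Z_{i+q})\to H^{q+1}(X,\mathcal Z_{i+q+1})$ are injective for $0<q<n$. So $z_X$ already maps to zero in $H^1(X,\mathcal Z_{i+1})$. It therefore comes from $H^0(X,\mathcal F_{i+1})=(F_{i+1}\otimes A)_0$, and $z$ is a boundary. •

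Now we make two choices of $E$.

**Theorem 2.2.** *Let $A$ satisfy $(\mathrm{Rat}_n)$, and suppose that $e_k(A)\ge1$.*

a) *For $1\le e\le e_k(A)$, the polynomial $(1-t)^e\sum h_it^i$ agrees up to degree $\min(k,n+1)$ with the Poincaré series of a standard algebra. In particular $h_0\le\cdots\le h_{\min(k,n+1)}$.*

b) *For every $l\le k$,*
$$\sum_{i<l}\binom in(h_l-h_i)=\sum_{j\le l}\binom j{n+1}g_j\ \ge\ 0 .$$

*Proof.* By Lemma 1.1 we may assume $\dim X=n$. For $1\le e\le e_k(A)$ there is a variety $Y$ of dimension $n+e$ between $X$ and $V(I_k)$. Take $S$ as in Proposition 2.1, with $m=n+e+1$ variables and homogeneous maximal ideal $\mathfrak m$. For a graded $S$-module $E$ of finite length we have
$$\sum_i(-1)^i\,\mathcal P_{\operatorname{Tor}_i^S(E,A)}(t)=\mathcal P_E(t)(1-t)^m\mathcal P_A(t)=\mathcal P_E(t)\,(1-t)^e\sum_i h_it^i .\tag{3}$$
If $E$ satisfies the hypotheses of Proposition 2.1, the coefficient of $t^0$ in (3) is $\dim_K(E\otimes_SA)_0$.

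a) Let $j\le\min(k,n+1)$ and $E:=(S/\mathfrak m)(j)$. The Koszul resolution has $a_i=j-i$, so $a_0\le k$ and $a_{n+2}<0$. Hence the coefficient of $t^j$ in $(1-t)^e\sum h_it^i$ is $\dim_K(A/\mathfrak mA)_j$. For $e=1$ this coefficient is $g_j$.

b) The equality follows by summation by parts from $\binom j{n+1}=\sum_{i<j}\binom in$. Both sides vanish for $l\le n$, so let $l>n$. Take $e=1$, so that $m=n+2$, and put
$$E:=\operatorname{Ext}_S^{n+2}\bigl(S/\mathfrak m^{\,l-n},\,S(-1)\bigr).$$
The ideal $\mathfrak m^{\,l-n}$ has a linear resolution. Dualizing, we find a resolution of $E$ with
$$(a_0,\dots,a_{n+2})=(l,\ l-1,\ \dots,\ l-n-1,\ -1),$$
so Proposition 2.1 applies. By local duality, $E_{-j}$ is dual to $(S/\mathfrak m^{\,l-n})_{j-n-1}$. Its dimension is $\binom j{n+1}$ for $n+1\le j\le l$, and zero otherwise. Hence the coefficient of $t^0$ in (3) is $\sum_{j\le l}\binom j{n+1}g_j$, and this number is non-negative. •

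Together with Lemma 1.2, this proves i) and ii) of the Introduction. It also bounds the size of a flaw.

**Corollary 2.3.** *Let $A$ satisfy $(\mathrm{Rat}_n)$, and suppose that $e_k(A)\ge1$; for instance, let $s>c(k-1)$. Then*
$$h_k\ \ge\ \frac{n+1}{j+1}\,h_j\qquad\text{for }n\le j<k .$$

*Proof.* For $l>n$ put $\mu_l:=\sum_{i<l}\binom inh_i\big/\binom l{n+1}$. Theorem 2.2 says that $h_l\ge\mu_l$ for $n<l\le k$. Since $\mu_{l+1}$ is a weighted mean of $\mu_l$ and $h_l$, the $\mu_l$ are non-decreasing in this range. Therefore
$$h_k\ge\mu_k\ge\mu_{j+1}\ge\frac{\binom jn}{\binom{j+1}{n+1}}h_j=\frac{n+1}{j+1}h_j .\quad\bullet$$

**Corollary 2.4.** *Let $A$ be Gorenstein and satisfy $(\mathrm{Rat}_n)$, with $2\le s\le2n+3$. Suppose that $X$ is not a component of $V(I_{[s/2]})$. Then $(g_0,\dots,g_{[s/2]})$ is the beginning of the Hilbert function of a standard algebra, and the $h$-vector of $A$ is unimodal and flawless.*

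*Proof.* Apply Theorem 2.2 a) with $k=[s/2]\le n+1$ and $e=1$, and use the symmetry $h_i=h_{s-i}$. •

With $n=\dim X$ we have $\omega_X=\mathcal O_X(s-n-1)$. So the bound $s\le2n+3$ is automatic for Fano and Calabi-Yau varieties with rational singularities. In particular it is automatic when $\operatorname{Spec}A$ has rational singularities.

For curves in $\mathbb P^3$, every $h$-vector of an integral arithmetically Cohen-Macaulay curve is also that of a smooth one (see [G-P]). The curves of [N-R], of degrees $18,22,26,30$, show that this is false in $\mathbb P^4$.

**Corollary 2.5.** *No normal standard Cohen-Macaulay domain of multiplicity at least $18$ has an $h$-vector beginning with $(1,3,5,4)$.*

*Proof.* Suppose that $A$ is such a domain. It satisfies $(\mathrm{Rat}_1)$, and $(h_3-h_1)+2(h_3-h_2)=-1$. Theorem 2.2 b) then forces $e_3(A)=0$.

Since $h_2=5$, the ideal $I$ contains a quadric $Q$. For general $F,G\in I_3$, the variety $X$ is a component of $V(Q,F,G)$. The degrees of the components of this set add up to at most $18$ ([Fu], Example 12.3.1). So $X$ is the only component and has degree $18$. It follows that $Q,F,G$ is a regular sequence which generates $I$. But then the $h$-vector is $(1,3,5,5,3,1)$, a contradiction. •

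We now drop the Cohen-Macaulay hypothesis. Here no larger variety is needed, and the result holds in every degree.

**Theorem 2.6.** *Let $A$ be a normal standard domain of dimension $n+1\ge2$. Then the sequence*
$$\varphi_A(j):=H_A(j)\Big/\binom{j+n-1}{n-1},\qquad j\ge0,$$
*is convex.*

*Proof.* Let $S\subseteq A$ be a Noether normalization generated by $n+1$ linear forms, and let $X'\to X$ be a resolution. By normality, $A_l=H^0(X',\mathcal O(l))$ for all $l$. Given $j\ge1$, apply Theorem 1.5 to
$$(a_0,\dots,a_{n+1})=(j+1,\ j,\ j-1,\ -1,\ -2,\ \dots,\ -(n-1)).$$
By (2), the homology in the middle of
$$A_{j-1}^{\,b_2}\to A_j^{\,b_1}\to A_{j+1}^{\,b_0}$$
embeds in $H^1(X',\mathcal Z_2)$. By Theorem 1.3, $H^q(X',\mathcal F_{q+2})=0$ for $0<q<n$. So $H^1(X',\mathcal Z_2)$ embeds in $H^n(X',\mathcal Z_{n+1})=0$.

Hence $b_1H_A(j)\le b_0H_A(j+1)+b_2H_A(j-1)$. By the formula in Theorem 1.5, $(b_0,b_1,b_2)$ is a positive multiple of
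$$\left(\binom{j+n}{n-1}^{-1},\quad2\binom{j+n-1}{n-1}^{-1},\quad\binom{j+n-2}{n-1}^{-1}\right).$$
This gives $2\varphi_A(j)\le\varphi_A(j+1)+\varphi_A(j-1)$. •

## §3. The construction of the extremal examples.

It remains to show that there are no further inequalities. All our examples are built from linear sections of Segre varieties.

**Lemma 3.1.** *Let $n,m\ge1$ and $q\ge\max(n,m)$. Let $Z=Z(n,m,q)$ be a general $n$-dimensional linear section of the Segre variety $\mathbb P^m\times\mathbb P^q$. Then $Z$ is a smooth variety, and its coordinate ring is Cohen-Macaulay with $h$-vector*
$$u_i:=\binom mi\binom qi,\qquad0\le i\le m .$$
*Moreover, the line bundle $\mathcal U:=\mathcal O(0,m)|_Z$ satisfies:*

a) $H^i(Z,\mathcal U(j))=0$ *for $0<i<n$ and all $j$;*

b) $H^0(Z,\mathcal U(j))=0$ *for $j<0$;*

c) $H^n(Z,\mathcal U(j))=0$ *for $j\ge-n$.*

*Proof.* It is classical that the Segre ring is Cohen-Macaulay with this $h$-vector, and Bertini's theorem gives the assertions about $Z$. By the Künneth formula, a), b), c) hold for $\mathcal O(0,m)$ on $\mathbb P^m\times\mathbb P^q$, with $m+q$ in place of $n$. As long as the dimension is at least $2$, the sequence $0\to\mathcal U(j-1)\to\mathcal U(j)\to\mathcal U(j)|_H\to0$ shows that they pass to a hyperplane section $H$. •

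We put $u_i:=0$ outside $0\le i\le m$. The useful feature of these numbers is that $u_i/u_m\to0$ as $q\to\infty$, for every $i\ne m$.

**Example 3.2.** *Let $X$ be the section of $Z(n+1,m,q)$ by a general hypersurface of degree $N$. Then $X$ is a smooth $n$-fold with Cohen-Macaulay coordinate ring, $s\ge N-1$, and $g_j=u_j$ for $j<N$.*

*Proof.* Apply Bertini's theorem, and note that $\sum h_it^i=(1+t+\cdots+t^{N-1})\sum u_it^i$. •

The next example is the one with a flaw.

**Example 3.3.** *Let $Y:=Z(n,m,q)\times\mathbb P^1$ in its Segre embedding, and let $\mathcal L$ be the pull-back of $\mathcal U$ to $Y$. For $N\gg0$, let $X$ be a general member of $|\mathcal L^{-1}(N)|$. Then $X$ is a smooth $n$-fold with Cohen-Macaulay coordinate ring, $s\ge N-1$, and*
$$g_j=(j+1)u_j+(n+1-j)u_{j-1}\qquad\text{for }j<N .$$

*Proof.* The linear system is very ample for large $N$, so $X$ is smooth and irreducible. The ring
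$$B:=\bigoplus_jH^0(Y,\mathcal O(j))=\bigoplus_jH^0(Z,\mathcal O(j))\otimes H^0(\mathbb P^1,\mathcal O(j))$$
is a Segre product of standard algebras, hence is standard. By the Künneth formula and Lemma 3.1, for all $j$ we have
$$H^i(Y,\mathcal L(j))=0\quad(1\le i\le n),\qquad H^i(Y,\mathcal O(j))=0\quad(0<i<n).$$
Now consider
$$0\to\mathcal L(j-N)\to\mathcal O_Y(j)\to\mathcal O_X(j)\to0 .$$
It shows that $B_j\to H^0(X,\mathcal O(j))$ is surjective for all $j$ and bijective for $j<N$. It also gives $H^i(X,\mathcal O(j))=0$ for $0<i<n$. So $X$ satisfies (1).

Put $u(t):=\sum u_it^i$. For $j<N$, the number $g_j$ is the coefficient of $t^j$ in
$$(1-t)^{n+2}\mathcal P_B(t)=(1-t)^{n+2}\frac d{dt}\,\frac{t\,u(t)}{(1-t)^{n+1}}=(1-t)\bigl(t\,u(t)\bigr)'+(n+1)\,t\,u(t).$$
This is the stated formula. Summing it, we get $h_j=(n+1)u(1)>0$ for $m<j<N$. Hence $s\ge N-1$. •

For instance, $n=1$ and $m=q=2$ give smooth curves with $h$-vectors $(1,10,13,12,12,\dots)$.

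We can now prove the last assertion of the main theorem.

**Theorem 3.4.** *Fix $n,k\ge1$. Consider the vectors $(g_1,\dots,g_k)$ of the domains which satisfy $(\mathrm{Rat}_n)$ and $s>c(k-1)$. Their closed convex hull in $\mathbb R^k$ is the simplicial cone $C$ defined by*
$$g_l\ge0\quad(1\le l\le\min(n,k)),\qquad\sum_{j\le l}\binom j{n+1}g_j\ge0\quad(n<l\le k).$$
*The hull is the same if one uses only smooth $n$-folds.*

*Proof.* All these vectors lie in $C$, by Lemma 1.2 and Theorem 2.2. Let $D\subseteq C$ be the closed convex hull of those coming from smooth $n$-folds. We must show that $D=C$.

Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis. For $1\le m\le k$ put
$$v_m:=\begin{cases}(m+1)\varepsilon_m-(m-n)\varepsilon_{m+1}&\text{if }n<m<k,\\ \varepsilon_m&\text{otherwise.}\end{cases}$$
Since $(m+1)\binom m{n+1}=(m-n)\binom{m+1}{n+1}$, the $l$-th linear form defining $C$ is positive on $v_l$ and zero on the other $v_m$. Hence $v_1,\dots,v_k$ generate $C$.

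Smooth hypersurfaces of degree greater than $k$ show that $0\in D$. In Examples 3.2 and 3.3, the codimension does not depend on $N$ for $N\geq 2$, while $s\ge N-1$. So for each $q$ we can choose $N>k$ with $s>c(k-1)$.

Use Example 3.3 if $n<m<k$, and Example 3.2 otherwise. We obtain points $w_q\in D$ such that $w_q/u_m\to v_m$ and $u_m\to\infty$ as $q\to\infty$. For every $\lambda\ge0$ and all large $q$, the point $(\lambda/u_m)w_q$ lies on the segment from $0$ to $w_q$, hence in $D$. Passing to the limit, $\lambda v_m\in D$. By convexity, $D=C$. •

Letting $q\to\infty$ in Example 3.3, with $m=j$, also shows that the constant in Corollary 2.3 is optimal.

**Corollary 3.5.** *For every $n\ge1$ there is a smooth $n$-fold with Cohen-Macaulay coordinate ring whose $h$-vector belongs to no domain satisfying $(\mathrm{Rat}_{n+1})$.*

*Proof.* Take Example 3.3 with $m=q=n+1$, and $N$ so large that $N>n+2$ and $s>c(n+1)$. Then $g_{n+2}=-1$. Under $(\mathrm{Rat}_{n+1})$, this is excluded by Lemma 1.2 and Theorem 2.2 a) with $k=n+2$. •

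The same varieties show that Theorem 2.6 is complete.

**Theorem 3.6.** *Fix $n,k\ge1$, and let $A$ range over the normal standard domains of dimension $n+1$. The closed convex hull of the vectors $(\varphi_A(0),\dots,\varphi_A(k))$ is the set of all convex sequences $\varphi$ with $\varphi(0)=1$ and $\varphi(1)\ge1+1/n$.*

*Proof.* One inclusion follows from Theorem 2.6 and the inequality $H_A(1)\ge n+1$.

The set in the statement is a cone with vertex $\varphi(j)=1+j/n$, and this vertex is attained by the polynomial ring. Its edges have the directions
$$j\mapsto\max(0,\,j-m+1),\qquad 1\le m\le k.$$
Let $A$ be the coordinate ring of $Z(1,m,q)\times\mathbb P^{n-1}$ in its Segre embedding. It is the full section ring of a smooth variety, hence is normal. We have
$$\varphi_A(j)=\sum_iu_i\max(0,\,j-i+1).$$
As $q\to\infty$, the sequence $\varphi_A/u_m$ tends to the $m$-th direction above. We conclude as in Theorem 3.4. •

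Two remarks close the paper.

**Remark.** The proof of Theorem 2.2 a) gives a Lefschetz property. Take $e=1$, and choose a basis $\theta_0,\dots,\theta_n,\ell$ of $S_1$ such that the $\theta_i$ are parameters of $A$. Then $\operatorname{Tor}_1^S(K,A)_j$ is the kernel of
$$\ell:(A/\theta A)_{j-1}\to(A/\theta A)_j .$$
So this map is injective for $j\le\min(k,n+1)$.

**Remark.** The hypothesis $s>c(k-1)$ is optimal for $c\le2$, since a smooth complete intersection of one or two forms of degree $k\ge2$ has $s=c(k-1)$ and $h_k<h_{k-1}$. For $c\ge3$ our method says nothing once $X$ is a component of $V(I_k)$. If the inequalities i) remained valid for all $k\le s/2$, every Gorenstein standard domain with rational singularities would have a unimodal $h$-vector. This remains open.
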